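# Optimal encoding rates of color codes beyond distance four

Claude

*Autonomous unpublished manuscript*

## Abstract

Derks et al. recently showed that two-dimensional color codes with only color boundaries, on surfaces with non-negative Euler characteristic, have optimal encoding rate $1/3$ at distance 3 and $1/4$ at distance 4. Here we treat the same class of codes at all larger distances. We prove that the optimal rate is $1/7$ at both distance 5 and distance 6, and we construct $[[7k,k,5]]$ codes with stabilizers of weight at most 8. For general distance $d$ and many logical qubits, we prove that the optimal rate lies between constant multiples of $d^{-1.761}$ and $d^{-1.005}$. It therefore follows neither the $1/d$ pattern of the two known cases nor the $1/d^2$ scaling of geometrically local codes. Finally, we construct planar $[[3k+6,k,3]]$ codes with only Pauli boundaries, which closes the gap between $1/5$ and $1/3$ left open for such codes.

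## 1 Introduction

The number of physical qubits per logical qubit is a basic measure of the cost of quantum error correction. Derks, Berent, Webster, Wille, Eisert and Kubica [1] asked how small this cost can be for a 2D color code [2] of given distance. For codes with only color boundaries on surfaces with Euler characteristic $\chi\ge0$, they found the optimal rates $1/3$ for $d=3$ and $1/4$ for $d=4$. For distance-3 codes with only Pauli boundaries, they proved $k/n\le1/3$ and constructed codes of rate $1/5$.

To our knowledge, no optimal rate was known for any $d\ge5$. The Bravyi–Poulin–Terhal bound $kd^2=O(n)$ [3] and Delfosse's tradeoff on general surfaces [4] assume faces of bounded size, whereas the theorems of Ref. [1] allow faces of any size. On the constructive side, the stellated codes of Kesselring et al. approach $kd^2/n=4$ [5], and Reichardt obtained codes with several logical qubits by merging triangular patches [6].

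Our results concern the class studied in Ref. [1]. Let $R(d)$ be the limit superior, as $k\to\infty$, of the highest rate of a code in this class with $k$ logical qubits and distance at least $d$.

1. **Distances 5 and 6.** Every code with $d\ge5$ satisfies $n\ge7k$. Equality is attained at distance 5 and approached at distance 6.
2. **All distances.** For $d\ge5$ we have $R(d)\le1/(d+1)$. Moreover, $d^{-1.761}/6\le R(d)\le Cd^{-1.005}$ for an absolute constant $C$.
3. **Pauli boundaries.** If all boundaries are instead Pauli boundaries, the supremum of the rates at distance 3 is $1/3$.

The upper bounds are the main contribution. The bound $n\ge7k$ builds on the idea of Ref. [1] to count faces per corner defect. Our constructions for $d\ge6$ use standard concatenation [7]. A planar layout of the concatenated Steane code appears in Ref. [8], and an outer distance-2 code is used in a similar way in yoked surface codes [9].

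Section 2 fixes notation. Sections 3, 4 and 5 establish the three results, and Section 6 lists what remains open. Appendix A contains the geometric lemmas needed in Section 4.

## 2 Color codes with color boundaries

Until Section 5, a *code* is a connected 2D color code with nonempty, exclusively color boundaries and $\chi\ge0$, in the sense of Ref. [1]. Its surface is a disk, an annulus or a Möbius strip. Qubits sit on vertices, and each face supports an $X$ and a $Z$ stabilizer. A *corner* is a qubit at which the boundary color changes.

As is customary, we regard each color boundary as a *virtual* face of that color and call the other faces *real*. Every qubit then lies on exactly one face of each color. The corners are the qubits on two virtual faces, and we call their real faces *corner faces*. Each edge separates two faces, at least one of them real, and both endpoints lie on these two faces.

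We write $N$ for the number of corners and $F$ for the number of real faces.

**Lemma 2.1** (Number of qubits; Theorem 3.1 and Lemma 4.1 of Ref. [1]). *If $k\ge3$ and $d\ge3$, then $k=N-2\chi$ and $n=2F+k$, and no real face contains two corners.*

For a set $T$ of qubits, let $\sigma(T)$ be the formal sum over $\mathbb F_2$ of all faces, real or virtual, that meet $T$ in an odd number of qubits. The map $\sigma$ is additive under symmetric difference.

**Lemma 2.2** (Light operators). *Suppose that $|T|<d$ and that $\sigma(T)$ contains no real face. Then $\sigma(T)=0$. Moreover, there is an $\mathbb F_2$-valued function $s$ on the faces, zero on virtual faces, such that for every qubit $q$,*
$$\sum_{f\ni q}s(f)=1\iff q\in T.\tag{1}$$

*Proof.* The operator $Z_T$ commutes with all stabilizers and has weight less than $d$. It is therefore the product of the $Z$ stabilizers of some set of real faces. Let $s$ be the indicator function of this set. The qubits common to a real face and any other face are paired up by the edges separating the two. Hence $T$ meets each virtual face evenly. ∎

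## 3 Distance-5 and distance-6 codes

**Theorem 3.1** (Optimal rate for distances 5 and 6). *Every code with $d\ge5$ satisfies $n\ge7k$. There are $[[7k,k,5]]$ codes for $k\in\{9,12,15,\dots\}$ and planar $[[7k+14,k,6]]$ codes for $k\in\{2,4,6,\dots\}$. The optimal rate at both distances is therefore $1/7$.*

By Lemma 2.1, the bound amounts to $F\ge3k$, so we look for three real faces per corner. This count can fail: the $[[17,1,5]]$ code has three corners and only eight faces. We show that it fails only in one rigid configuration, and that the bound holds there as well.

In Sections 3.1 and 3.2 we assume $d\ge5$ and $k\ge3$.

### 3.1 Faces along a boundary

A face $y\ne b$ is a *satellite* of the boundary $b$ if there are two qubits with faces $(b,f,g)$ and $(y,f,g)$.

**Observation 3.2** (Satellites are private). *A satellite is real, is a satellite of only one boundary, and is not a corner face.*

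*Explanation.* The two qubits in the definition have $\sigma=b+y$. If one of the claims failed, some set of at most four qubits would have a nonzero $\sigma$ without real faces. This contradicts Lemma 2.2.

A boundary component with $M>0$ corners *owns* its $M$ corner faces and the satellites of its $M$ boundaries. Different components own different faces. We call a component *deficient* if it owns fewer than $3M$ faces.

Several qubits may lie on the same three faces. We therefore call a triple of faces a *tile* if an odd number of qubits lie on it, and we identify each tile with one such qubit. Every corner is a tile. Two faces that are not both virtual lie in an even number of tiles.

Let $b$ be a boundary between two corners. View its non-corner tiles $(b,f,g)$ as edges $fg$ of a graph. Only the two corner faces have odd degree in this graph, so a simple path joins them. Adding the two corners gives tiles
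$$(b,f_0,f_1),\ (b,f_1,f_2),\ \dots,\ (b,f_{m-1},f_m).$$
Here $f_0$ and $f_m$ are the neighboring boundaries, and $f_1,\dots,f_{m-1}$ are distinct real faces. We fix one such *path* for each $b$.

The face $f_2$ is a satellite of $f_0$, and $f_{m-2}$ is a satellite of $f_m$. Thus every boundary between corners has a satellite. If $M\ge3$, the tiles of the path have $\sigma=f_0+f_m+mb\ne0$, so $m\ge5$ by Lemma 2.2.

Call $b$ *poor* if it has at most two satellites. By parity, there is then exactly one face $y_i\ne b$ such that $(y_i,f_{i-1},f_i)$ is a tile. We call this tile the *partner* of the $i$-th tile of the path. We call $f_i$ a *pivot* of $b$ if $y_i\ne y_{i+1}$.

**Lemma 3.3** (Passing a corner). *Let the poor boundaries $b'$ and $b$ meet at a corner. Read both paths from this corner, and use primes for $b'$.*

*(a) If $f'_1$ is not a pivot of $b'$, then $f_1$ is not a pivot of $b$.*

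*(b) Suppose that $M\ge3$ and that neither $f'_1$ nor $f'_2$ is a pivot of $b'$. Then $b$ has exactly one pivot. It is either $f_2$, which is a satellite of $b'$, or $f_3$, which is then also a pivot of $b'$.*

*Proof.* We have $f_0=b'$, $f'_0=b$ and $f_1=f'_1$. Hence $y_1=f'_2$ and $y'_1=f_2$.

For (a), $y'_2=f_2$ says that $(f_2,f_1,f'_2)$ is a tile. So $y_2=f'_2=y_1$.

For (b), we have $y_2=y_1$ by (a). Suppose that $y_j=y_1$ for some $j\ge3$. Let $T$ consist of the second and $j$-th tiles of the path of $b$ and their partners. Then $\sigma(T)=0$, so Lemma 2.2 provides a function $s$.

Applying Eq. (1) along the path of $b$ gives $s(f_2)=1$. No tile of $T$ contains $b'$, so $s$ vanishes along the path of $b'$. The tile $(f_2,f'_2,f'_3)$, which exists because $y'_3=f_2$, therefore belongs to $T$. It contains neither $b$ nor $f_1$, so it equals $(y_1,f_{j-1},f_j)$. This forces $j=3$ and $f_3=f'_3$.

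If also $y'_4=f_2$, the tile $(f_2,f'_3,f'_4)$ would belong to $T$ for the same reason. It contains neither $b$ nor $y_1$, so this is impossible. Hence $f'_3$ is a pivot of $b'$.

We have shown that $y_j\ne y_1$ for all $j\ge4$. Since $b$ is poor and $m\ge5$, it has exactly one pivot. The pivot is $f_2$ if $y_3\ne y_1$, and $f_3=f'_3$ otherwise. ∎

### 3.2 Deficient components

**Lemma 3.4** (Structure of a deficient component). *The boundaries $b_0,\dots,b_{M-1}$ of a deficient component are all poor. One of them, say $b_0$, has a single satellite $h$, and every pivot equals $h$.*

*If $M\ge3$, the component owns exactly $3M-1$ faces. In that case, for each $i\ge1$, the path of $b_i$ has pivot $h$ and at most six tiles.*

*Proof.* The component has fewer than $2M$ satellites. So some boundary $b_0$ has a single satellite $h$, and hence no pivot.

If $M=2$, then $b_1$ is poor. On its path $f_2=f_{m-2}=h$, so $m=4$. By Lemma 3.3(a) at both corners, neither $f_1$ nor $f_3$ is a pivot.

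Now let $M\ge3$, and number the boundaries cyclically. We claim the following for $1\le i\le M-1$. If $b_1,\dots,b_i$ are poor, then $b_i$ has exactly one pivot $w_i$, which is a satellite of $b_{i-1}$ or equals $w_{i-1}$.

For $i=1$, Lemma 3.3(b) gives $w_1=h$. For $i>1$, induction shows that $w_{i-1}$ is a satellite of one of $b_0,\dots,b_{i-2}$. Read the path of $b_{i-1}$ from its corner with $b_i$. Its first two real faces are a corner face and a satellite of $b_i$. By Observation 3.2, neither is $w_{i-1}$, so Lemma 3.3(b) proves the claim.

Thus, walking forward from a boundary with one satellite, we pass only boundaries with exactly two, until we reach one with at least three or return to the start. If every such walk reached a boundary with at least three satellites, different walks would reach different boundaries. The component would then have at least $2M$ satellites.

So we may assume that $b_1,\dots,b_{M-1}$ have exactly two satellites each. This gives $3M-1$ owned faces.

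The hypothesis of Lemma 3.3(b) must fail for $(b',b)=(b_{M-1},b_0)$, because $b_0$ has no pivot. Since $w_{M-1}$ is not a corner face, it equals $h$. For $i\ge2$, the face $h$ is not a satellite of $b_{i-1}$, so $w_i=h$ implies $w_{i-1}=h$.

Finally, each pivot lies at most three tiles from the start of its path. Reversing the walk gives the same bound from the other end. ∎

Fix a deficient component. Call a real face $f$ *enclosed* if it occurs on one of the paths of the component without being a pivot there. Let $T_f$ consist of the two tiles of that path containing $f$, together with their partners. Then $\sigma(T_f)=0$. Let $s_f$ be the function from Lemma 2.2. Applying Eq. (1) along the path gives $s_f(f)=1$.

By Lemma 3.4, every real face on these paths is enclosed, except possibly $h$. Each path has at most one pivot, so each $y_i$ equals $y_1$ or $y_m$ and lies on a neighboring path. Hence all faces of the tiles in $K=\bigcup_fT_f$ lie on the paths of the component.

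**Lemma 3.5** (No other corners). *A deficient component contains every corner of the code.*

*Proof.* Suppose that a corner $p$ lies on another component. Delete the qubits of $K$ from the graph of the code, and let $\Omega$ be the connected component containing $p$.

By Eq. (1), each $s_f$ vanishes on all three faces of $p$. Adjacent qubits share two faces, so this property propagates through $\Omega$. Hence no qubit of $\Omega$ lies on an enclosed face.

The code is connected, so some edge joins $\Omega$ to $K$. Neither face of this edge is enclosed, and at least one is real. These faces are therefore $h$ and a boundary $b_i$. We have $i\ge1$, because $b_0$ has the color of $h$.

The face $h$ lies on the path of $b_i$ and is not enclosed, so it is a pivot of $b_i$. The satellites of $b_i$ are then $y_1$ and $y_m$, and both are enclosed.

The connected set $\Omega$ contains a qubit on $b_i$ and the qubit $p$, which is not on $b_i$. So it contains two adjacent qubits of which exactly one lies on $b_i$. The other lies on a satellite of $b_i$, a contradiction. ∎

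### 3.3 The rate bound

*Proof of the bound in Theorem 3.1.* For $k=1$, the quantum Singleton bound gives $n\ge9$. For $k=2$, the length $n$ is even, because the $X$ and $Z$ stabilizers have equal rank. No stabilizer code has $k=2$, $d\ge5$ and $n\le12$ [10, Table III], so $n\ge14$.

Let $k\ge3$, so that $N\ge k$. If $F\ge3N$, we are done by Lemma 2.1. Otherwise some component is deficient. By Lemmas 3.4 and 3.5, it has $M=N$ corners, $F=3N-1$, and every real face lies on one of its paths.

Let $f\ne h$ be a real face. Each path contains either no tile of $T_f$ or exactly two consecutive tiles meeting at $f$. By Eq. (1) along the paths, $s_f$ is the indicator function of $f$. Thus $f$ consists of exactly the four qubits of $T_f$.

Every qubit lies on a real face other than $h$, so every qubit belongs to $K$. Consequently there are no further boundaries, and all qubits on $b_i$ are tiles of its path.

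Say that $h$ and $b_0$ are red. Then $b_1,\dots,b_{N-1}$ are not red, since $h$ lies on their paths. The real faces that are not red are their $2(N-1)$ satellites and the two corner faces on $b_0$. Every qubit lies on two faces that are not red, so
$$2n\le4\cdot2N+6(N-1).$$
Hence $k=n-2F\le N-1$, and $F\ge3k$ holds in this case too. ∎

### 3.4 Code constructions

We describe codes by their dual triangulations. Triangles are qubits, interior vertices are real faces, and boundary vertices are virtual faces.

**Distance 5.** Let $k\ge9$ be a multiple of 3. For $j\in\mathbb Z_k$, take a virtual face $b_j$ and real faces $a_j,u_j,w_j$. Give them the colors $j,\ j+1,\ j+2,\ j$ modulo 3, in this order. For each $j$, take a *block* of six triangles
$$\begin{gathered}(b_j,b_{j+2},a_j),\quad(b_j,a_j,u_j),\quad(b_{j+2},a_j,w_j),\\(a_j,u_j,w_j),\quad(b_j,u_j,w_{j-2}),\quad(u_j,w_{j-2},w_j),\end{gathered}$$
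and one *strip* triangle $(w_{j-2},w_{j-1},w_j)$.

The triangles around $a_j$, $u_j$ and $w_j$ form cycles of lengths 4, 4 and 8. Those around $b_j$ form a fan of length 5. We obtain a connected surface with $4k$ vertices, $11k$ edges and $7k$ triangles, so $\chi=0$. It is an annulus for even $k$ and a Möbius strip for odd $k$. The code has $k$ corners and hence $k$ logical qubits [1, Theorem 3.1].

Let $T$ be a set of at most four triangles such that $\sigma(T)$ contains no real face. Only block $j$ touches $a_j$ and $u_j$, so the part of $T$ in this block meets both evenly. If this part is nonempty, there are two possibilities:

- It has two triangles and violates only $w_j$.
- It has at least three triangles and violates at most two real faces.

Let $T$ contain $r$ strip triangles. In each color, the number of faces they violate is congruent to $r$ modulo 2.

- If $r$ is odd, they violate at least three faces. The rest of $T$ can cancel at most two.
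- If $r\in\{2,4\}$, the rest of $T$ can cancel at most one face, so the strip triangles violate none. Their indicator sequence then satisfies $x_j+x_{j+1}+x_{j+2}=0$, which forces $r=2k/3\ge6$.

So $r=0$. Two nonempty blocks would have two triangles each and would violate different faces. Thus $T$ lies in a single block. The four parity checks on a block are independent, so their solution space is spanned by the faces $a_j$ and $u_j$.

Hence $T$ is a stabilizer, and $d\ge5$. The five triangles at $b_j$ have $\sigma=b_{j-2}+b_j+b_{j+2}\ne0$, so $d=5$.

**Distance 6.** Take a wheel with a blue center and an even number $N\ge4$ of rim vertices, alternately red and green. It is the triangulation of the $[[N,N-2,2]]$ code.

Replace every triangle by the triangulation of a triangular color code. Each old real face now acts on each adjacent inner code along one of its sides, that is, as a logical operator. The new planar color code is therefore the concatenation of the two codes, and the distances multiply [7]. The $[[7,1,3]]$ inner code gives $[[7N,N-2,6]]$. This completes the proof of Theorem 3.1. ∎

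## 4 Codes of arbitrary distance

We first give an explicit bound, which is useful at moderate distances.

**Proposition 4.1** (Linear bound). *Let $d\ge5$, $k\ge3$ and $t=\lfloor(d-1)/2\rfloor$. Then $n\ge(2t+3)k-4t+6$. In particular, $R(d)\le1/(2t+3)\le1/(d+1)$.*

*Proof.* Let $\beta$ be a boundary between corners, or the sum of the two boundaries at a corner. Let $c$ be the color of that boundary or of the corner face, respectively. For a face $f$ of color $c$, define
$$\ell_\beta(f)=\min\{|T|:\sigma(T)=f+\beta\}.$$
This function is even in the first case and odd in the second. It equals 0 on the boundary, or 1 on the corner face.

Since $N\ge3$, some corner does not lie on all faces of $\beta$. By Lemma 2.2, its face of color $c$ has $\ell_\beta\ge d-1>t$. As we walk along the edges of the code to this corner, the value of $\ell_\beta$ on the current face of color $c$ changes by at most 2 per step. Every value in $\{3,\dots,t\}$ of the right parity is therefore taken.

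By Lemma 2.2, a face taking such a value is real and determines $\beta$. For the same reason it is neither a corner face nor a satellite.

There are at least $N-2$ choices of $\beta$ of each kind. Section 3.2 gives at least $3N-1$ owned faces. Hence $F\ge3N-1+(t-2)(N-2)$, and Lemma 2.1 completes the proof. ∎

For large $d$, the cost per logical qubit is superlinear but subquadratic.

**Theorem 4.2** (Scaling of the optimal rate). *Let $\alpha=\log_{46}47>1.005$. There is an absolute constant $C$ such that every code with $k\ge9$ satisfies*
$$k/n\le Cd^{-\alpha}.$$
*Conversely, $R(d)\ge d^{-\log_517}/6$ for all $d\ge2$, where $\log_517<1.761$.*

For the upper bound, we show that certain regions of scale $46\omega$ need as many qubits as 47 regions of scale $\omega$. Turning a fixed gain per scale into an exponent above one is familiar from geometric measure theory, for example from Ref. [11]. Here the gain comes from the interplay of the three colors.

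### 4.1 Measuring strings by weight

Attach a collar to each boundary, so that the virtual faces become regions of a surface $\Sigma$. At each corner, the two collars are separated by a *stub* that runs from the corner to $\partial\Sigma$. An edge or stub has the color absent from its two sides.

Let $\Gamma$ be the union of the edges and stubs. For a color $c$, let $\Lambda_c$ be the union of $\Gamma$ and the closed faces of color $c$. From now on, a *path of color $c$* is a curve in $\Lambda_c$. All curves and disks are polygonal, and all disks are closed.

For faces $f,f'$ of color $c$, put
$$\rho_c(f,f')=\min\{|T|:\sigma(T)=f+f'\}.$$
The faces at the two ends of an edge of color $c$ are at distance at most 2.

The map $f\mapsto\rho_c(f,\cdot)$ is an isometry into a space with the maximum norm. Extend it to $\Lambda_c$ so that it is constant on faces and stubs of color $c$ and affine on edges of color $c$. This turns $\rho_c$ into a continuous pseudometric on $\Lambda_c$.

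For $p,q\in\Gamma$, and for every permutation of the colors,
$$\rho_G(p,q)\le\rho_R(p,q)+\rho_B(p,q)+4.\tag{2}$$
Indeed, if $p$ and $q$ are qubits, add them to the two sets realizing $\rho_R$ and $\rho_B$. Only their green faces remain in $\sigma$, which gives Eq. (2) with constant 2. Moving a point of $\Gamma$ to the nearest qubit on its edge or stub affects only one pseudometric, by at most 1.

**Definition 4.3** (Wedges). *A disk in $\Sigma$ is a $\delta$-wedge if the following holds after permuting colors. The disk contains a simple arc $\tau$, and a red path $\lambda$ and a blue path $\mu$ that run from a common point to $\tau$. For some $o\in\Gamma$, the functions $x=\rho_R(o,\cdot)$, $y=\rho_G(o,\cdot)$ and $z=\rho_B(o,\cdot)$ satisfy*
$$y>\max_\lambda x+\max_\mu z+\delta\quad\text{on }\tau\cap\Lambda_G.$$

We prove the following lemma in Appendix A.

**Lemma 4.4** (Qubits in a wedge). *For $\omega\ge2$, every $12\omega$-wedge contains at least $4(\omega/92)^\alpha$ qubits.*

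### 4.2 The rate bounds

*Proof of Theorem 4.2.* By enlarging $C$, we may assume $d\ge51$. Put $D=(d-3)/2\ge24$.

The surface has at most two boundary components, and $N\ge k\ge9$. So at least $k-2$ corners lie on components with three or more corners. None of these shares its pair of boundaries with another corner. At least $(k-2)/3$ of them have corner faces of the same color, say green.

For each such corner $p$, let
$$Z_p=\{q\in\Lambda_G:\rho_G(p,q)\le D\}.$$
By Lemma 2.2, the corner face of $p$ is at distance at least $d-2>2D$ from every other green corner face and from every green virtual face. Hence the sets $Z_p$ are disjoint, and $Z_p$ meets $\partial\Sigma$ only at the end of the stub of $p$.

Let $A_p$ be the component of $Z_p$ containing $p$. Among three disjoint noncontractible simple loops in an annulus or a Möbius strip, one is separated from the boundary by the others. Every $A_p$ touches $\partial\Sigma$, so at most two of them contain a noncontractible loop.

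For each remaining $p$, take a thin neighborhood of $A_p$ and fill its holes. This gives a disk. The disks are disjoint, because no hole touches $\partial\Sigma$.

Each disk meets $\partial\Sigma$ in a short arc around the end of the stub. With $o=p$, the two halves of this arc are a red path with $x=0$ and a blue path with $z=0$. The rest of the boundary of the disk avoids $Z_p$. The disk is therefore a $D$-wedge, and Lemma 4.4 gives
$$n\ge\Bigl(\frac{k-2}{3}-2\Bigr)\cdot4\Bigl(\frac{D}{1104}\Bigr)^{\alpha}\ge\frac{4k}{27}\Bigl(\frac{d-3}{2208}\Bigr)^{\alpha}.$$

For the converse, start from the wheel of Section 3.4. Substitute the triangular $[[17,1,5]]$ color code [2] into every triangle, and do so $l$ times in total. This gives planar $[[17^lN,\,N-2,\,2\cdot5^l]]$ color codes. For $l=\lceil\log_5(d/2)\rceil$, the distance is at least $d$, and
$$17^l\le17(d/2)^{\log_517}\le6d^{\log_517}.$$
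Letting $N\to\infty$ proves the claim. ∎

These concatenated codes do not contradict Refs. [3, 4], because their faces grow.

## 5 Codes with Pauli boundaries

At a Pauli boundary of type $P$, the adjacent faces support only a $P$ stabilizer. Theorem 4.2 of Ref. [1] states that connected distance-3 codes with only Pauli boundaries and $\chi\ge0$ satisfy $k/n\le1/3$. We show that this constant cannot be lowered.

**Theorem 5.1** (Optimal rate for distance-3 codes with Pauli boundaries). *There are planar $[[3k+6,k,3]]$ color codes with exclusively Pauli boundaries for $k\in\{4,10,16,\dots\}$.*

*Proof.* Let $N$ be a multiple of 6. For $i\in\mathbb Z_N$, take qubits $t_i,m_i,e_i$, and let $P_i$ run cyclically through $X,Y,Z$. The faces are:

- a blue central face with vertices $t_1,\dots,t_N$, supporting all three Paulis;
- pentagons $A_i=(t_i,m_i,e_{i+1},m_{i+1},t_{i+1})$, alternately red and green, supporting only $P_i$;
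- blue two-qubit faces $B_i=(e_i,m_i)$, attached to the edge $e_im_i$ of $A_{i-1}$, supporting only $P_i$.

Faces with different Pauli labels overlap evenly, so the stabilizers commute. The outer arc $e_i,m_i,e_{i+1}$ is a $P_i$ boundary, and the $e_i$ are the corners. The surface is a disk, so $n=3N$ and $k=N-2$ [1, Theorem 3.1].

Single-qubit errors violate the following outer faces.

| Qubit | $P_{i-1}$ | $P_i$ | $P_{i+1}$ |
|---|---|---|---|
| $e_i$ | $B_i$ | $A_{i-1}$ | $A_{i-1},B_i$ |
| $m_i$ | $B_i,A_i$ | $A_{i-1}$ | $A_{i-1},B_i,A_i$ |
| $t_i$ | $A_i$ | $A_{i-1}$ | $A_{i-1},A_i$ |

In addition, the central face detects exactly the errors on the qubits $t_i$ and reveals their Pauli type. This separates $P_{i-1}$ on $t_i$ from $P_{i+1}$ on $t_{i+1}$.

All syndromes are nonzero. The only remaining coincidence is between $P_i$ on $e_i$ and $P_i$ on $m_i$, whose product is the stabilizer of $B_i$. Hence $d\ge3$.

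The operator $L_i=(P_{i-1})_{e_i}(P_{i-1})_{m_i}(P_{i+1})_{e_{i+1}}$ has zero syndrome and anticommutes with $L_{i+1}$. So $d=3$. ∎

For the same $k$, these codes also use two qubits fewer than the planar $[[3k+8,k,3]]$ family of Ref. [1], at the price of one face of weight $k+2$.

## 6 Conclusion

For color boundaries and $\chi\ge0$, the optimal numbers of physical qubits per logical qubit at distances $3,4,5,6$ are $3,4,7,7$. For large distance and many logical qubits, this number grows at least as $d^{1.005}$ and at most as $d^{1.761}$.

We have not determined the true exponent, and the constants in Theorem 4.2 are not optimized. At distance 6, and at distance 3 with Pauli boundaries, our codes approach the optimal rate only by using a face of growing weight. The optimal rates for bounded face weight remain open in these two cases, as do those for $d\ge7$ and for mixed boundaries. We have not studied circuit-level performance. The $[[63,9,5]]$ code, whose stabilizers have weights 4 and 8, would be a natural first candidate.

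## A Number of qubits in a wedge

This appendix proves Lemma 4.4. We introduce a second kind of region, called a box, and show that boxes and wedges both decompose into smaller boxes and wedges.

### A.1 Boxes and crosscuts

The *size* of a path of color $c$ is its $\rho_c$-diameter. Size is subadditive under concatenation.

Within a disk, the *$c$-distance* between two closed polygonal sets is the least size of a path of color $c$ joining them in the disk, or $\infty$ if there is none. Only finitely many sequences of pieces of faces and edges need to be considered. So the minimum is attained, and the points within a given $c$-distance of such a set form a compact set.

A *quadrilateral* is a disk whose boundary is divided into a bottom, a right, a top and a left side.

**Definition A.1** (Boxes). *A quadrilateral is an $\omega$-box if, after permuting colors, the green distance from bottom to top exceeds $\omega$, and the red and blue distances from left to right both exceed $\omega$.*

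A *crosscut* of a disk is a simple arc that meets the boundary exactly in its two ends. We use three operations.

**Separating.** Let $I,I'$ be closed arcs or points in the boundary of a disk, contained in disjoint compact subsets $A,A'$ of the disk. Then some crosscut avoids $A\cup A'$ and separates $I$ from $I'$. This is the Hex theorem [12], applied to a fine triangulation. When cutting, we discard a thin strip around the crosscut, so that the two pieces are disjoint.

**Slicing.** Suppose that the green distance from the bottom to the top of a quadrilateral exceeds $a+b$. Let $A$ consist of the bottom and the points within green distance $a$ of it. Define $A'$ from the top and $b$ in the same way. Separating these sets gives two quadrilaterals whose green distances exceed $a$ and $b$. Their left-to-right distances are no smaller than before.

**Trimming.** In a $\delta$-wedge with $\delta\ge4$, put $\phi=\max_\lambda x+\max_\mu z$. Common points of $\lambda$ and $\mu$ lie in $\Gamma$. By Eq. (2) they satisfy $y\le\phi+4$, so none lies on $\tau$.

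Stop both paths at their first visit to $\tau$, and erase their loops. Then start both at the last point of $\lambda$ that lies on $\mu$. We call this point the *apex*. Now $\lambda$, $\mu$ and a subarc of $\tau$ bound a triangle inside the wedge. We keep the original value of $\phi$.

**Lemma A.2** (Base case). *Every $\omega$-box with $\omega\ge2$ contains a qubit, and so does every $\delta$-wedge with $\delta\ge6$.*

*Proof.* Consider a disk without qubits. Each component of its intersection with $\Lambda_G$ lies in a single green face, edge or stub, and so has $\rho_G$-diameter at most 2.

In a box, no such component meets both the bottom and the top. Separate the bottom and the components meeting it from the top and all other components. The resulting crosscut avoids $\Lambda_G$, so it lies inside one red or blue face. It is a left-to-right path of size zero, a contradiction.

In a trimmed wedge, the component of the apex has $y\le\phi+6$ and misses $\tau$. Separate it from $\tau$ and all other components. We obtain a crosscut from $\lambda$ to $\mu$ that lies inside one red or blue face and avoids $\Gamma$. This is impossible, since $\lambda\subset\Lambda_R$ and $\mu\subset\Lambda_B$. ∎

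### A.2 Decomposing wedges and boxes

**Lemma A.3** (Decomposing a wedge). *For $\omega\ge1$, a $12\omega$-wedge contains four disjoint disks, each of which is an $\omega$-box or a $6\omega$-wedge.*

*Proof.* Trim the wedge. Extend $y$ continuously to the triangle so that $y>\phi+12\omega$ on all of $\tau$. At the apex, $y\le\phi+4$.

Take a level $a\in(\phi+7\omega,\phi+12\omega)$ and a small $\eta>0$. Separating $\{y\le a-\eta\}$ from $\{y\ge a+\eta\}$ gives a crosscut from $\lambda$ to $\mu$ on which $|y-a|<\eta$.

Choose eight increasing levels that form four consecutive pairs with difference $1.1\omega$. Construct each crosscut between the previous one and $\tau$. The four pairs bound disjoint quadrilaterals. In each of them, the green distance between the two crosscuts exceeds $\omega$.

Suppose that one of these quadrilaterals is not an $\omega$-box. Then it contains a red or blue path $\nu$ of size at most $\omega$ from $\lambda$ to $\mu$. By symmetry, let $\nu$ be red.

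Start at the end of $\nu$ on $\mu$. A red path along $\nu$ and $\lambda$, and a blue path along $\mu$, both lead to the outer crosscut. For these paths, $\max x+\max z\le\phi+\omega$, while $y>\phi+7\omega$ on the crosscut. The quadrilateral is therefore a $6\omega$-wedge. ∎

**Lemma A.4** (Decomposing a box). *For $\omega\ge1$, a $46\omega$-box contains either 47 disjoint $\omega$-boxes, or 43 $\omega$-boxes and one $12\omega$-wedge, all disjoint.*

*Proof.* Suppose that neither conclusion holds for the box $Q$.

Slice $Q$ into three parts whose green distances exceed $\omega$, $41\omega$ and $4\omega$. Slice these further into bands $Q_1,\dots,Q_{46}$, each an $\omega$-box, with $Q_2,\dots,Q_{42}$ in the middle part. Every green path in $Q$ from $Q_1$ to $Q_{43}$ then has size greater than $41\omega$. We construct a smaller one in three steps.

*Step 1: every band has a crossing made of a red and a blue piece.* In $Q_i$, let $A$ consist of the left side and the points within red or blue distance $\omega$ of it. Define $A'$ from the right side in the same way.

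If $A$ and $A'$ were disjoint, separating them would split $Q_i$ into two $\omega$-boxes, giving 47 in total. So they meet.

No red or blue path of size at most $2\omega$ joins the left and right sides. These sides are therefore joined by a curve $\gamma_i\subset Q_i$ that consists of a red path $\lambda_i$ and a blue path $\mu_i$, in some order. Both have size at most $\omega$. After shortening them, $\gamma_i$ is simple and meets the left and right sides only at its ends. Let $p_i\in\Gamma$ be the point where the two pieces meet.

*Step 2: the pieces of each color are close to each other.* For odd $i<j\le43$, let $U_{ij}$ be the disk between $\gamma_i$ and $\gamma_j$. We claim that a red path in $U_{ij}$ of size at most $\omega$ joins $\lambda_i$ to $\lambda_j$.

Suppose not, and regard $U_{ij}$ as a quadrilateral with left and right sides $\lambda_i$ and $\lambda_j$. Their red distance exceeds $\omega$. So does their green distance, because any path between them crosses $Q_{i+1}$.

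A blue path between the other two sides extends, along $\mu_i$ and $\mu_j$ where necessary, to a left-to-right crossing of $Q$. Its size therefore exceeds $44\omega$.

Slicing with respect to blue now gives 44 disjoint $\omega$-boxes in $U_{ij}$. Together with $Q_{44},Q_{45},Q_{46}$, this makes 47, a contradiction. The claim follows, and so does its analogue for $\mu_i$ and $\mu_j$.

Take $o=p_1$, and define $x,y,z$ as in Definition 4.3. For odd $i\le43$, we get $x\le3\omega$ on $\lambda_i$ and $z\le3\omega$ on $\mu_i$. For odd $i\le41$, it follows that $p_i$ and $p_{i+2}$ are joined in $U_{i,i+2}$ by a red path with $x\le4\omega$ and by a blue path with $z\le4\omega$.

*Step 3: the points $p_i$ are joined by a small green path.* For odd $i\le41$, let
$$Z=\{q\in U_{i,i+2}\cap\Lambda_G:y(q)\le20\omega\}.$$
This is a compact polygonal set. By Eq. (2), it contains $p_i$ and $p_{i+2}$.

Suppose that these points lie in different components of $Z$. Then some crosscut $\tau$ of $U_{i,i+2}$ separates them and avoids $Z$. The red and blue paths from Step 2 both meet $\tau$, so $U_{i,i+2}$ is a $12\omega$-wedge. It is disjoint from the 43 bands other than $Q_i,Q_{i+1},Q_{i+2}$, contrary to our assumption.

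Hence $p_1,p_3,\dots,p_{43}$ are joined by a green path on which $y\le20\omega$. This path runs from $Q_1$ to $Q_{43}$ and has size at most $40\omega$, a contradiction. ∎

### A.3 Counting qubits

*Proof of Lemma 4.4.* Put $W(\omega)=(\omega/92)^\alpha$. We show for all $\omega\ge2$ that an $\omega$-box contains at least $W(\omega)$ qubits and that a $12\omega$-wedge contains at least $4W(\omega)$. We use induction on $\lfloor\log_2\omega\rfloor$, treating boxes first at each stage.

For a box with $\omega<92$, Lemma A.2 suffices. For $\omega\ge92$, both outcomes of Lemma A.4 give at least $47\,W(\omega/46)=W(\omega)$ qubits.

For a wedge with $\omega<4$, Lemma A.2 suffices because $4W(\omega)<1$. For $\omega\ge4$, each of the four disjoint disks from Lemma A.3 contains at least
$$\min\{W(\omega),\,4W(\omega/2)\}=W(\omega)$$
qubits, since $\alpha<2$. ∎
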